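\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb{F}}}
\newcommand{\C}{{\mathcal C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Derivation of the Weight Enumerators of a Family of Five-Weight Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cyclic codes built from quadratic forms are among the few whose weight distributions are known
exactly. Zhou, Ding, Luo and Zhang found the weight distribution of a family of $p$-ary
five-weight cyclic codes whose duals have three zeros. In this paper, their theorem is given a
short and self-contained proof. Only first and second moments are used, taken over the quadratic
forms whose radical contains a given vector, and the only nonlinear equation to be solved is
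$X^2=cY^2$. The proof covers all odd primes $p$ at once, as well as the extension that these
authors stated without proof.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $p$ be a prime. A subspace $\C$ of $\gf_p^n$ of dimension $\kappa$ and minimum Hamming
distance $d$ is an $[n,\kappa,d]$ code. If $A_i$ of its words have weight $i$, then
$(A_1,\ldots,A_n)$ is its weight distribution and $1+A_1z+\cdots+A_nz^n$ is its weight
enumerator. The code is cyclic when it is invariant under the cyclic shift. It can then be viewed
as the ideal of $\gf_p[x]/(x^n-1)$ generated by $(x^n-1)/h(x)$ for a unique monic divisor $h(x)$
of $x^n-1$, its parity-check polynomial.

Zhou, Ding, Luo and Zhang \cite{ZDLZ} determined the weight distribution of a family
$\C_{(p,m,k)}$ of five-weight cyclic codes, which contain the three-weight codes of Trachtenberg
\cite{Trachtenberg}. They compute four power moments of an exponential sum. The fourth moment
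requires the number of solutions of three equations in four unknowns, which is found in a long
appendix by separating four cases and parametrizing conics. The details are given for
$\gcd(m,k)=1$ and $p\equiv 3\pmod 4$.

Companion codes governed by the same kind of sum were studied by Zheng, Wang, Zeng and Hu
\cite{ZWZH} and by Liu and Yan \cite{LiuYan}. The latter paper allows $\gcd(m,k)>1$, and again
rests on counting the solutions of systems in four unknowns. A different route is due to Schmidt
\cite{Schmidt}, who determined the distribution of ranks and types in a much larger class of
spaces of quadratic forms. The theorem of \cite{ZDLZ} can be deduced from his results. These
depend on computing the eigenvalues of the association scheme of symmetric bilinear forms in terms
of generalized Krawtchouk polynomials, and on an inversion formula for Gaussian binomial
coefficients.

The aim of this paper is to prove the theorem of \cite{ZDLZ} without higher moments and without
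association schemes. The idea is that the first two moments are just as easy to compute over the
forms with a given vector $u$ in their radical as over all the forms. Summing over $u$ then
supplies the two equations that were missing.

The reduction to quadratic forms and Lemmas \ref{lem-gauss}, \ref{lem-roots} and \ref{lem-rank}
are known \cite{Trachtenberg,ZDLZ}, and their short proofs are included. Using two moments is the
usual method for the three-weight subcodes (see, e.g., \cite{LYL}). Passing to the forms with a
given vector in their radical is a standard device in the study of spaces of bilinear forms (see,
e.g., \cite{Gow}). The step that appears to be new is their combination in Lemma \ref{lem-key}.
Apart from the trace description of cyclic codes, only two textbook facts on quadratic forms are
quoted.

Section \ref{sec-code} describes the codes, and Section \ref{sec-prelim} collects the classical
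tools. The weight distribution is derived in Section \ref{sec-wtds}. Section
\ref{sec-conclusion} compares the argument with the original one.

\section{The family of cyclic codes}\label{sec-code}

The following notation is used throughout. Let $p$ be an odd prime, let $m$ and $k$ be positive
integers, and put $e=\gcd(m,k)$. Assume that $m/e$ is odd and $m/e\geq 5$. Write
\[
q=p^m,\qquad r=p^e,\qquad s=p^{2k},\qquad d_1=\frac{s+1}{2},\qquad d_2=\frac{s^2+1}{2}.
\]
Since $\gcd(m,2k)=e$, the automorphism $x\mapsto x^s$ of $\gf_q$ has fixed field $\gf_r$. Its
inverse is written $x\mapsto x^{1/s}$. Let $\tr$ be the trace from $\gf_q$ to $\gf_p$ and $T$ the
trace from $\gf_q$ to $\gf_r$, so that $T(x^s)=T(x)$. Let $\chi$ be the canonical additive
character of $\gf_r$. Fix a nonsquare $\lambda$ of $\gf_r$. It remains a nonsquare in $\gf_q$,
because $m/e$ is odd.

Let $\pi$ be a primitive element of $\gf_q$, and let $h_i(x)$ be the minimal polynomial of
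$\pi^{-i}$ over $\gf_p$. By Delsarte's trace description \cite{Delsarte}, the cyclic code of length
$q-1$ whose parity-check polynomial is the least common multiple of $h_1$, $h_{d_1}$ and $h_{d_2}$
is
\begin{equation}\label{eqn-code}
\C_{(p,m,k)}=\left\{{\bf c}_\Delta=
\left(\tr(\delta_0\pi^i+\delta_1\pi^{id_1}+\delta_2\pi^{id_2})\right)_{i=0}^{q-2}:\
\Delta=(\delta_0,\delta_1,\delta_2)\in\gf_q^3\right\}.
\end{equation}
Its dimension will turn out to be $3m$. Hence the three polynomials are distinct and of degree
$m$, and the parity-check polynomial is $h_1h_{d_1}h_{d_2}$, as in \cite{ZDLZ}.

\section{Mathematical foundations}\label{sec-prelim}

Regard $\gf_q$ as a space of dimension $m/e$ over $\gf_r$. The radical of a quadratic form
$Q:\gf_q\to\gf_r$ is the $\gf_r$-subspace
\[
V=\{z\in\gf_q:\ Q(x+z)=Q(x)+Q(z)\text{ for all }x\in\gf_q\}.
\]
Taking $x=z$ shows that $Q$ vanishes on $V$. Thus $Q$ is constant on each coset of $V$. Put
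\[
G(Q)=\sum_{x\in\gf_q}\chi(Q(x)),\qquad S(Q)=\frac{G(Q)+G(\lambda Q)}{2}.
\]
Two facts are taken from \cite[Theorems 6.21, 5.33 and 5.12]{LN}.
\begin{enumerate}
\item In suitable coordinates, $Q=a_1x_1^2+\cdots+a_\rho x_\rho^2$ with
$a_1,\ldots,a_\rho\in\gf_r^*$. Here $\rho=m/e-\dim V$.
\item Let $\eta$ be the quadratic character of $\gf_r$ and $g=\sum_{t\in\gf_r}\chi(t^2)$. Then
$g^2=\eta(-1)r$, and $\sum_{t\in\gf_r}\chi(at^2)=\eta(a)g$ for $a\in\gf_r^*$.
\end{enumerate}
The first lemma goes back to Trachtenberg \cite{Trachtenberg}.

\begin{lemma}\label{lem-gauss}
Let $i=\dim V$. If $i$ is even, then $S(Q)=0$. If $i$ is odd, then $S(Q)=G(Q)=\pm\sqrt{qr^i}$. In
both cases $S(Q)$ is real and $S(Q)^2=G(Q)S(Q)$.
\end{lemma}

\begin{IEEEproof}
The two facts give $G(Q)=\eta(a_1\cdots a_\rho)g^\rho r^i$ and $G(\lambda Q)=(-1)^\rho G(Q)$. If
$i$ is even, then $\rho$ is odd and the two sums cancel. If $i$ is odd, then $\rho$ is even and
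both sums equal $\pm r^{\rho/2+i}=\pm\sqrt{qr^i}$.
\end{IEEEproof}

The second lemma is also classical. Its proof is the usual division argument for linearized
polynomials \cite{Ore}.

\begin{lemma}\label{lem-roots}
If $a_0,\ldots,a_t\in\gf_q$ are not all zero, then $P(x)=\sum_{i=0}^t a_ix^{s^i}$ has at most
$r^t$ roots in $\gf_q$.
\end{lemma}

\begin{IEEEproof}
We use induction on $t$. The claim is clear if $P$ has no root in $\gf_q^*$, which covers $t=0$.
Otherwise let $u$ be such a root and put $b_i=a_iu^{s^i}$. Then $\sum_i b_i=0$, so
\[
P(ux)=\sum_{i=1}^t b_i(x^{s^i}-x)=P_1(x^s-x),\qquad\text{where}\quad
P_1(y)=\sum_{j=0}^{t-1}(b_{j+1}+\cdots+b_t)y^{s^j}.
\]
The coefficients of $P_1$ are not all zero, since otherwise every $b_i$ would vanish. So $P_1$ has
at most $r^{t-1}$ roots in $\gf_q$, and each has at most $r$ preimages under $x\mapsto x^s-x$.
\end{IEEEproof}

\section{The weight distribution of the family of cyclic codes}\label{sec-wtds}

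For $\Delta=(\delta_0,\delta_1,\delta_2)\in\gf_q^3$, define
\[
f_\Delta(x)=T(\delta_0x+\delta_1x^{d_1}+\delta_2x^{d_2}),\qquad
S_\Delta=\sum_{x\in\gf_q}\chi(f_\Delta(x)).
\]
Let $V_\Delta$ be the radical of the quadratic form
\[
Q_\Delta(x)=f_\Delta(x^2)=T(\delta_0x^2+\delta_1x^{s+1}+\delta_2x^{s^2+1}).
\]
Both $d_1-1=(p^k-1)\frac{p^k+1}{2}$ and $d_2-1=(d_1-1)(s+1)$ are multiples of $r-1$. Therefore
\begin{equation}\label{eqn-homog}
f_\Delta(yx)=yf_\Delta(x)\qquad\text{for all }y\in\gf_r.
\end{equation}
Every element of $\gf_q$ equals $cx^2$ for exactly two pairs $(c,x)\in\{1,\lambda\}\times\gf_q$,
so (\ref{eqn-homog}) gives $S_\Delta=S(Q_\Delta)$. Moreover,
$Q_\Delta(x+z)-Q_\Delta(x)-Q_\Delta(z)=T(xL_\Delta(z))$, where
\begin{equation}\label{eqn-L}
L_\Delta(z)=(\delta_2z)^{1/s^2}+(\delta_1z)^{1/s}+2\delta_0z+\delta_1z^s+\delta_2z^{s^2}.
\end{equation}
Hence $V_\Delta$ is the kernel of $L_\Delta$.

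\begin{lemma}\label{lem-rank}
If $\Delta\neq0$ and $S_\Delta\neq0$, then $i=\dim V_\Delta$ is $1$ or $3$, and
$S_\Delta=\pm\sqrt{qr^i}$.
\end{lemma}

\begin{IEEEproof}
Lemma \ref{lem-roots} with $t=4$, applied to $L_\Delta(x^{s^2})$, gives $i\leq4$. Now use Lemma
\ref{lem-gauss}.
\end{IEEEproof}

The next lemma takes the place of all the solution counts in \cite{ZDLZ}.

\begin{lemma}\label{lem-key}
For $u\in\gf_q$, let $D_u=\{\Delta\in\gf_q^3:\ u\in V_\Delta\}$. Then, for $j=1,2$,
\[
\sum_{\Delta\in D_u}S_\Delta^j=
\begin{cases}
q^{j+2}&\text{if }u=0,\\
rq^{j+1}&\text{if }u\neq0.
\end{cases}
\]
\end{lemma}

\begin{IEEEproof}
By (\ref{eqn-L}), $D_u$ is an additive group. Put $W=\gf_ru$. If $u=0$, then $|D_u||W|=q^3$. If
$u\neq0$, the condition $L_\Delta(u)=0$ determines $\delta_0$ from $(\delta_1,\delta_2)$, so
$|D_u||W|=rq^2$.

Let $\ell(x)=x$ if $u=0$, and $\ell(x)=ux^s-u^sx$ if $u\neq0$. This map is $\gf_r$-linear with
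kernel $W$. For every $a\in\gf_q$, the form $T(a\ell(x)^2)$ is one of the $Q_\Delta$. Indeed,
$\Delta=(a,0,0)$ serves if $u=0$, and otherwise expanding the square gives
\[
\Delta=\left((au^2)^{1/s}+au^{2s},\ -2au^{s+1},\ 0\right).
\]
This $\Delta$ lies in $D_u$, because $\ell(u)=0$.

Fix $x\in\gf_q$. For $(c,y)\in\{1,\lambda\}\times\gf_q$, consider the character
\[
\Delta\mapsto\chi\left(Q_\Delta(x)-cQ_\Delta(y)\right)
\]
of $D_u$. If it is trivial, then $\chi(T(a(\ell(x)^2-c\ell(y)^2)))=1$ for all $a\in\gf_q$, and so
\begin{equation}\label{eqn-square}
\ell(x)^2=c\,\ell(y)^2.
\end{equation}
If $x\in W$, the solutions of (\ref{eqn-square}) have $y\in W$ and either value of $c$. If
$x\notin W$, they have $c=1$ and $y\in\pm x+W$. In both cases there are exactly $2|W|$ solutions
$(c,y)$. Each of them does give the trivial character, since for $\Delta\in D_u$ the form
$Q_\Delta$ is even, vanishes on $W$, and is constant on the cosets of $W$.

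As $S_\Delta$ is real, we may write $S_\Delta=\frac12\sum_{c,y}\chi(-cQ_\Delta(y))$. Orthogonality
of characters now yields
\begin{equation}\label{eqn-key}
\sum_{\Delta\in D_u}\chi(Q_\Delta(x))\,S_\Delta=|D_u||W|\qquad\text{for every }x\in\gf_q.
\end{equation}
Setting $x=0$ proves the case $j=1$. Summing over $x$ proves the case $j=2$, because
$G(Q_\Delta)S_\Delta=S_\Delta^2$ by Lemma \ref{lem-gauss}.
\end{IEEEproof}

\begin{theorem}\label{thm-values}
The values of $S_\Delta$ for $\Delta\in\gf_q^3$ occur with the frequencies in Table
\ref{tab-values}, where
\begin{equation}\label{eqn-w}
w_3=\frac{(q-1)(q-r)}{r^3-r},\qquad w_1=q^2-1-w_3.
\end{equation}
\end{theorem}

\begin{table}[!t]
\renewcommand{\arraystretch}{1.8}
\centering
\caption{Value Distribution of $S_\Delta$}\label{tab-values}
\begin{tabular}{|l|l|}
\hline
Value & Frequency\\
\hline\hline
$q$ & $1$\\
\hline
$0$ & $(q-1)(q^2-q^2/r+q^2/r^4+q-q/r-q/r^3+1)$\\
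\hline
$\pm\sqrt{qr}$ & $\frac12w_1\left(q/r\pm\sqrt{q/r}\right)$\\
\hline
$\pm\sqrt{qr^3}$ & $\frac12w_3\left(q/r^3\pm\sqrt{q/r^3}\right)$\\
\hline
\end{tabular}
\end{table}

\begin{IEEEproof}
For $\Delta=0$ we have $S_\Delta=q$ and $V_\Delta=\gf_q$. Fix $j\in\{1,2\}$. For $i=1,3$, let
$v_i$ be the sum of $(S_\Delta/q)^j$ over the nonzero $\Delta$ with $\dim V_\Delta=i$. By Lemma
\ref{lem-rank}, all other nonzero $\Delta$ have $S_\Delta=0$.

Apply Lemma \ref{lem-key} first with $u=0$, and then sum it over all $u\neq0$. In the second sum
each $\Delta$ is counted $|V_\Delta|-1$ times. After division by $q^j$ we obtain
\begin{align*}
1+v_1+v_3&=q^2,\\
(q-1)+(r-1)v_1+(r^3-1)v_3&=(q-1)rq.
\end{align*}
Subtracting $r-1$ times the first equation from the second gives $(r^3-r)v_3=(q-1)(q-r)$. Thus
$v_i=w_i$ for both values of $j$.

Let $N_i^\pm$ be the number of nonzero $\Delta$ with $S_\Delta=\pm\sqrt{qr^i}$. The cases $j=1$
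and $j=2$ read
\[
N_i^+-N_i^-=w_i\sqrt{q/r^i},\qquad N_i^++N_i^-=w_i\,q/r^i,
\]
which give the last two rows of the table. The value $0$ therefore occurs
\[
q^3-1-\frac{qw_1}{r}-\frac{qw_3}{r^3}=q^3-1-\frac{q(q^2-1)}{r}+\frac{q(q-1)(q-r)}{r^4}
\]
times. Taking out the factor $q-1$ gives the remaining entry.
\end{IEEEproof}

We can now prove the main theorem. The case $e=1$ is \cite[Theorem 4.6]{ZDLZ}, and the general
case is \cite[Theorem 5.1]{ZDLZ}.

\begin{theorem}\label{thm-main}
Let $p$ be an odd prime and $e=\gcd(m,k)$, with $m/e$ odd and $m/e\geq5$. Then the cyclic code
$\C_{(p,m,k)}$ of (\ref{eqn-code}) has parameters
\[
[\,p^m-1,\ 3m,\ (p-1)(p^{m-1}-p^{(m+3e-2)/2})\,].
\]
It has exactly five nonzero weights, distributed as in Table \ref{tab-weights}.
\end{theorem}

\begin{table}[!t]
\renewcommand{\arraystretch}{2}
\centering
\caption{Weight Distribution of $\C_{(p,m,k)}$ (Upper and Lower Signs Correspond)}
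\label{tab-weights}
\begin{tabular}{|l|l|}
\hline
Hamming Weight & Frequency\\
\hline\hline
$0$ & $1$\\
\hline
$(p-1)p^{m-1}$ & $(p^m-1)(p^{2m}-p^{2m-e}+p^{2m-4e}+p^m-p^{m-e}-p^{m-3e}+1)$\\
\hline
$(p-1)(p^{m-1}\mp p^{(m+e-2)/2})$ &
$\frac{(p^{m+e}\pm p^{(m+3e)/2})(p^{2m}-p^{2m-2e}-p^{2m-3e}+p^{m-2e}+p^{m-3e}-1)}{2(p^{2e}-1)}$\\
\hline
$(p-1)(p^{m-1}\mp p^{(m+3e-2)/2})$ &
$\frac{(p^{m-3e}\pm p^{(m-3e)/2})(p^{m-e}-1)(p^m-1)}{2(p^{2e}-1)}$\\
\hline
\end{tabular}
\end{table}

\begin{IEEEproof}
By (\ref{eqn-homog}), the number of $x\in\gf_q$ with
$\tr(\delta_0x+\delta_1x^{d_1}+\delta_2x^{d_2})=0$ is
\[
\frac1p\sum_{y\in\gf_p}\sum_{x\in\gf_q}\chi(f_\Delta(yx))=\frac{q+(p-1)S_\Delta}{p}.
\]
One of these is $x=0$, so ${\bf c}_\Delta$ has weight $(p-1)(q-S_\Delta)/p$. For $\Delta\neq0$ we
have $|S_\Delta|\leq\sqrt{qr^3}<q$. Hence the linear map $\Delta\mapsto{\bf c}_\Delta$ is
injective, and the dimension is $3m$.

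Table \ref{tab-weights} is now Table \ref{tab-values} with $q=p^m$ and $r=p^e$, since
(\ref{eqn-w}) can be written as
\[
w_3=\frac{(q-1)(q/r-1)}{r^2-1},\qquad
w_1=\frac{r^2}{r^2-1}\left(q^2-\frac{q^2}{r^2}-\frac{q^2}{r^3}+\frac{q}{r^2}+\frac{q}{r^3}-1\right).
\]
All the frequencies are positive, as $0<w_3<q^2-1$ and $q>r^3$. The minimum distance is the weight
belonging to $S_\Delta=\sqrt{qr^3}$.
\end{IEEEproof}

\begin{example}
For $(p,m,k)=(3,5,1)$, formula (\ref{eqn-w}) gives $w_3=2420$ and $w_1=56628$. The last two rows
of Table \ref{tab-values} are $28314(81\pm9)$ and $1210(9\pm3)$, so the weight enumerator is
\[
1+14520z^{108}+2548260z^{144}+9740258z^{162}+2038608z^{180}+7260z^{216}.
\]
This agrees with \cite[Example 4.7]{ZDLZ}.
\end{example}

\begin{example}
For $(p,m,k)=(5,5,1)$ we get $w_3=81224$ and $w_1=9684400$. The weight enumerator is
\[
1+1218360z^{2000}+3147430000z^{2400}+24462797524z^{2500}+2905320000z^{2600}+812240z^{3000},
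\]
in agreement with \cite[Example 4.9]{ZDLZ}.
\end{example}

\section{Summary and concluding remarks}\label{sec-conclusion}

The weight distribution of $\C_{(p,m,k)}$ has been obtained from the classical rank bound, the
orthogonality relation (\ref{eqn-key}), and one pair of linear equations. Neither the residue of
$p$ modulo $4$ nor the value of $\gcd(m,k)$ affects the argument. The proof is specific to this
family of forms and does not replace the general theory of \cite{Schmidt}.

The solution counts on which the original proof rests are now consequences. Let $\mathfrak{N}_t$
be the number of $(x_1,\ldots,x_t)\in\gf_q^t$ with
$\sum_ix_i=\sum_ix_i^{d_1}=\sum_ix_i^{d_2}=0$, so that
$\sum_\Delta S_\Delta^t=q^3\mathfrak{N}_t$. By Lemma \ref{lem-gauss}, $S_\Delta^2=q|V_\Delta|$
whenever $S_\Delta\neq0$. For $j=1,2$, Lemma \ref{lem-key} therefore gives
\[
q^3\mathfrak{N}_{j+2}=q\sum_{\Delta\in\gf_q^3}|V_\Delta|\,S_\Delta^j
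=q\sum_{u\in\gf_q}\sum_{\Delta\in D_u}S_\Delta^j=q^{j+2}(qr+q-r).
\]
Thus $\mathfrak{N}_3=qr+q-r$ and $\mathfrak{N}_4=q\,\mathfrak{N}_3$. For $e=1$ these are Lemmas
4.3 and 4.4 of \cite{ZDLZ}, the second of which occupies the whole appendix of that paper.

\end{document}
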